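\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{{\bf Remark}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\epsilon}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{{\rm vol}}

\begin{document}

\title{\bf Abelian Vortices at Strong Coupling and Spaces of Holomorphic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
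\maketitle

\begin{abstract}
\noindent
We prove a quantitative form of the Hitchin--Kobayashi correspondence for the abelian gauged linear sigma-model on any compact K\"ahler manifold $M$. The gauge transformation that produces a vortex is given by a pointwise formula, up to an error of optimal order in the coupling constant and in the energy, uniformly over the moduli space. This leads to a proof of Baptista's conjectures on the $L^2$-metric and on the volume of the space of holomorphic maps from $M$ to a toric manifold. His remaining conjecture, on the total scalar curvature, is false, even for maps to $\CP^2$. We find the correct formula. It contains an extra term due to cone angles along the boundary divisors, and its integral converges absolutely when $M$ is projective. The extra term vanishes for maps $\CP^m\to\CP^{n-1}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\omega_M)$ be a compact connected K\"ahler manifold of dimension $m$. Take a principal $T^k$-bundle $P\to M$ and let $L_1,\dots,L_n$ be the hermitian line bundles associated to weights $Q_1,\dots,Q_n\in\mathbb Z^k$. A vortex of the abelian gauged linear sigma-model (GLSM) consists of a connection $A$ on $P$ and sections $\phi^j$ of $L_j$ such that
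\begin{equation}\label{vortex}
\bar\partial_A\phi=0\,,\qquad i\Lambda F_A+e^2\Big[\sum_jQ_j|\phi^j|^2-\tau\Big]=0\,,\qquad F_A^{0,2}=0\,.
\end{equation}
Here $\tau\in\RR^k$ and $e^2>0$. For suitable data, the zero set of the square bracket in $\CC^n$, divided by $T^k$, is a toric manifold $X$. At $e^2=\infty$ the equations formally describe holomorphic maps $M\to X$, and for large $e^2$ the space $\HH$ of these maps is an open subset of the vortex moduli space $\MM$.

The main theorem of Baptista's paper \cite{Bap} decides when a solution of the first and third equations can be turned into a vortex by a complex gauge transformation. It extends \cite{Brad} and rests on \cite{Ban, MiR}; an approach through Kazdan--Warner systems was later developed by Miyatake \cite{Miy}. The theorem does not describe the gauge transformation or its dependence on $e^2$, and the limit $e^2\to\infty$ is left in \cite{Bap} as the subject of Conjectures 5.6 and 5.7. These assert that the $L^2$-metric of $\MM$ converges to that of $\HH$ and that, if $\HH$ is dense, the volume and the total scalar curvature converge as well.

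Over a Riemann surface the limit has been studied in \cite{HJS, GS, Xu, Doan}. For gauge group $U(1)$ the problem reduces to a scalar equation. Liu \cite{Liu1} proved smooth convergence for that equation, in any dimension, when the sections have no common zeros, and Doan \cite{Doan} obtained local estimates away from such zeros. For maps from a Riemann surface to projective space, Liu proved the convergence of the metrics \cite{Liu1} and treated the volume \cite{Liu2}. For maps $\CP^1\to\CP^{n-1}$ of degree one, the volume was computed directly by Speight \cite{Sp}, and the total scalar curvature by Alqahtani \cite{Alq} when $n\geq3$. Both values agree with the conjectures.

In Section 2 we strengthen the correspondence of \cite{Bap}, for all $M$ and all $k$. Write the gauge transformation as $\exp(u/2)$, and let $u_0$ be the function that makes the square bracket in \eqref{vortex} vanish pointwise. Theorem \ref{main} states that
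\[
\|u-u_0\|_{L^q(M)}\ \leq\ C\,q\,\EE\,(\EE/e^2)^{1/q}\,,\qquad 1\leq q<\infty\,,
\]
where $\EE$ is a topological energy. The constant does not depend on the bundle or on the pair $(A,\phi)$, which may have base points of any kind. The exponents of $e^2$ and $\EE$ are optimal.

In Section 3 we deduce that the K\"ahler potentials of the vortex metrics converge uniformly, also across $\MM\setminus\HH$. This yields the conjectures on the metric and on the volume (Theorem \ref{metric}). No smoothness of $\MM$ is needed, and the volume formula holds on every compact irreducible subvariety that meets $\HH$.

Section 4 deals with the total scalar curvature. Suppose for simplicity that $\MM$ is a compact connected manifold of dimension $N$ in which $\HH$ is dense. Then Theorem \ref{scalar} reads
\[
\int_\HH s(\omega_\HH)\,\vol\ =\ \lim_{e^2\to\infty}\int_\MM s(\omega_\MM)\,\vol\ -\ \frac{2\pi}{(N-1)!}\sum_D\beta_D\int_D\Omega^{N-1}\,.
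\]
Here $\Omega$ is the limiting K\"ahler class, $D$ runs over the divisors contained in $\MM\setminus\HH$, and $\beta_D\in[0,1)$ is a rational number that measures a cone angle. The conjecture therefore holds exactly when all $\beta_D$ vanish. We show that they do for base point free bundles, under the hypotheses on $X$ made in \cite{Bap}. We also give counterexamples within those hypotheses. In one of them, with $M$ a rational surface and $X$ a Hirzebruch surface, the true value is $139/152$ of the predicted one. Cone points of the $L^2$-metric were seen before on a family of equivariant rational maps \cite{McGS}; here they occur on the whole space of maps.

We leave one point open. The integral over $\HH$ above is proved to converge absolutely when $M$ is projective. For non-projective $M$ we prove the formula only with the integral understood as a limit of cut-off integrals.

\section{Vortices at strong coupling}

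\subsection{Toric quotients and quasimaps}

Consider the polyhedron $\Pi=\{p\in\RR^n_{\geq0}:\sum_jp_jQ_j=\tau\}$. We assume throughout that $\Pi$ is non-empty and that $T^k$ acts freely on $\{z\in\CC^n:(|z_j|^2)\in\Pi\}$. The quotient is the toric K\"ahler manifold $(X,\omega_X)$. This assumption follows from the two conditions imposed in \cite{Bap}:

\smallskip
\noindent{\it {\bf (H1)} $\Pi\neq\emptyset$, and $\tau$ lies in no proper subspace spanned by weights.

\noindent{\bf (H2)} Any set of weights that spans $\RR^k$ generates $\mathbb Z^k$.}
\smallskip

\noindent
Call $z\in\CC^n$ \emph{stable} if its support contains the support of a vertex of $\Pi$. Then $X$ is the quotient of the stable set by $(\CC^*)^k$. For stable $z$, the function
\[
W(z,u)\ =\ \sum_j|z_j|^2\exp\ip{Q_j}{u}\ -\ \ip\tau u\,,\qquad u\in\RR^k,
\]
has a unique minimum point $U(z)$. We put
\[
\Psi(z)=W(z,U(z))\,,\qquad p_j(z)=|z_j|^2\exp\ip{Q_j}{U(z)}\,,
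\]
so that $p(z)\in\Pi$. Acting on $z$ by $g\in(\CC^*)^k$ subtracts $\log|g|^2$ from $U$ and adds $\ip\tau{\log|g|^2}$ to $\Psi$. The other properties of these functions are collected in Lemma \ref{aux}.

A \emph{quasimap} is a solution $(A,\phi)$ of the first and third equations in \eqref{vortex} such that $\phi(x)$ is stable for some $x\in M$. The points where $\phi(x)$ is unstable form a proper analytic subset, the \emph{base locus}. Up to complex gauge transformations, a quasimap without base points is a holomorphic map $f:M\to X$.

We write $\ep=1/e^2$, $\theta=iF_A$ and $\square=-\Lambda i\ddb$, which is half the positive Laplacian. Functions on $M$ are integrated against $\omega_M^m/m!$. The gauge transformation $\exp(u/2)$ takes $(A,\phi)$ to a vortex precisely if
\begin{equation}\label{KW}
\ep\,(\square u+\Lambda\theta)\ +\ \sum_jQ_j|\phi^j|^2\exp\ip{Q_j}u\ -\ \tau\ =\ 0\,.
\end{equation}
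Equivalently, one keeps the holomorphic data and multiplies the hermitian metrics by $\exp u$. By \cite[Theorem 3.2]{Bap}, equation \eqref{KW} is solvable if and only if
\[
\sigma\ =\ \tau\Vol M-\ep\int_M\Lambda\theta
\]
is a combination with strictly positive coefficients of the weights $Q_j$ with $\phi^j\not\equiv0$. The solution is unique if these weights span $\RR^k$.

\subsection{General results}

For a quasimap, the function $u_0=U(\phi)$ is defined off the base locus and solves \eqref{KW} with $\ep=0$. The \emph{energy}
\[
\EE\ =\ \int_M\ip\tau{\Lambda\theta}\ =\ \frac{2\pi}{(m-1)!}\int_M\ip\tau{c_1(P)}\wedge\omega_M^{m-1}
\]
is the same for all quasimaps on $P$.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $(M,\omega_M)$, the weights and $\tau$, with the following property. Let $(A,\phi)$ be a quasimap on any $T^k$-bundle over $M$, and let $e^2\geq C\EE$. Then \eqref{KW} has a unique solution $u_\ep$, and
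\begin{equation}\label{estimate}
\|u_\ep-u_0\|_{L^q(M)}\ \leq\ C\,q\,\EE\,(\EE/e^2)^{1/q}\qquad\text{for all }\ 1\leq q<\infty\,.
\end{equation}
Moreover $u_\ep-u_0=O(1/e^2)$ uniformly on compact sets disjoint from the base locus.
\end{theorem}

\begin{remark}
Neither exponent in \eqref{estimate} can be improved. Let $M$ be a Riemann surface, take $k=n=Q_1=\tau=1$, and let $\phi$ have a single zero $x$, of order $d$. Then $\EE=2\pi d$, and $w=u_\ep-u_0$ satisfies $\square w\leq e^2-2\pi d\,\delta_x$. Testing against a cut-off function on the disc of radius $r$ about $x$ gives
\[
2\pi d-Ce^2r^2\ \leq\ Cr^{-2/q}\,\|w\|_{L^q}\,.
\]
The choice $r^2=c\,d/e^2$, with $c$ small, yields $\|w\|_{L^q}\geq c'\EE(\EE/e^2)^{1/q}$.
\end{remark}

\begin{proposition}\label{smooth}
For a holomorphic family of maps $M\to X$ parametrized by a complex manifold $B$, we have $u_\ep-u_0=O(\ep)$ in $C^l_{\rm loc}(M\times B)$ for every $l$.
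\end{proposition}

\subsubsection*{Proofs}

In the first two proofs, $c$ and $C$ denote positive constants that depend only on $(M,\omega_M)$, the weights and $\tau$.

\begin{lemma}\label{measure}
The function $u_0$ is integrable. There is a positive measure $\nu$ on $M$, smooth off the base locus, such that
\[
|\square u_0+\Lambda\theta|\leq\nu\qquad\text{and}\qquad\nu(B_r)\leq C\,\EE\,r^{2m-2}
\]
for all balls $B_r\subset M$. Furthermore, either $\EE=0$ or $\EE\geq c$.
\end{lemma}

\begin{proof}
Let $\hat\phi$ be the $\CC^n$-valued function that represents $\phi$ in a local holomorphic trivialization. The transformation laws of $U$ and $\Psi$ give
\[
\theta-i\ddb u_0=-i\ddb\,U(\hat\phi)\,,\qquad T:=\ip\tau\theta+i\ddb\,\Psi(\phi)=i\ddb\,\Psi(\hat\phi)\,.
\]
By Lemma \ref{aux}(c), the functions $\Psi(\hat\phi)$ and $C\Psi(\hat\phi)\pm U^a(\hat\phi)$ are plurisubharmonic, and they are finite off the base locus. Hence $u_0\in L^1$, the current $T$ is closed and positive, and every component of $\theta-i\ddb u_0$ lies between $-CT$ and $CT$. Take for $\nu$ a fixed multiple of the trace measure $\Lambda T$. The latter has total mass $\EE$, so the bound on balls follows from Lelong's monotonicity formula \cite[III.5]{Dem}.

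Next choose a vertex $q$ of $\Pi$ such that $\phi^i\not\equiv0$ whenever $q_i>0$. Then $\EE=2\pi\sum_iq_i\Vol(\operatorname{div}\phi^i)$. The same formula of Lelong bounds the volume of a non-zero effective divisor from below.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Lemma \ref{measure} gives $|\sigma-\tau\Vol M|\leq C\ep\,\EE$. If $\ep\,\EE$ is small, $\sigma$ therefore lies in the open $k$-dimensional cone spanned by the weights in the support of any vertex of $\Pi$. So $u_\ep$ exists and is unique. If $\EE=0$, then $\nu=0$ and $u_0$ is a smooth solution of \eqref{KW}. We may thus assume that $\EE\geq c$.

We first reduce the system to a scalar inequality. Put $w=u_\ep-u_0$ and
\[
\mu\ =\ \sum_jQ_j|\phi^j|^2\exp\ip{Q_j}{u_\ep}-\tau\ =\ \sum_jp_j(\phi)\,Q_j\,\big(\exp\ip{Q_j}w-1\big)\,.
\]
The function $\mu$ is smooth, and in the sense of distributions
\begin{equation}\label{weq}
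\square w\ =\ -\mu/\ep\ -\ (\square u_0+\Lambda\theta)\,.
\end{equation}
Lemma \ref{aux}(a) gives $\ip\mu w\geq c|w|\min(1,|w|)$ almost everywhere. With $\kappa=c/\ep$, Kato's inequality then yields
\begin{equation}\label{kato}
\square|w|\ +\ \kappa\min(1,|w|)\ \leq\ \nu\,.
\end{equation}
To justify this step, smooth \eqref{weq} with the heat semigroup, use $\square\varphi(w)\leq\ip{\nabla\varphi(w)}{\square w}$ for the convex function $\varphi(w)=(|w|^2+\delta)^{1/2}$, and let first the time and then $\delta$ tend to zero.

We now construct a barrier. Let $\nu_s=\exp(-s\square)\,\nu$. For $s\leq1$ the heat kernel is bounded by $Cs^{-m}\exp(-\operatorname{dist}^2/Cs)$ \cite{LY}. Together with Lemma \ref{measure}, this gives $\|\nu_s\|_{L^1}\leq C_1\EE$ and $\|\nu_s\|_{L^\infty}\leq C_1\EE/s$. Hence
\begin{equation}\label{heat}
\|\nu_s\|_{L^q}\ \leq\ C_1\,\EE\,s^{1/q-1}\,.
\end{equation}
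Set $t=C_1\EE/\kappa$, which is at most $1$ when $e^2\geq C\EE$, and define
\[
v=v_1+v_2\,,\qquad v_1=\int_0^t\nu_s\,ds\,,\qquad v_2=(\square+\kappa)^{-1}\nu_t=\int_0^\infty\exp(-\kappa s)\,\nu_{t+s}\,ds\,.
\]
Since $\nu_t\leq\kappa$, we have $0\leq v_2\leq\min(1,v)$. Therefore
\[
\square v+\kappa\min(1,v)\ \geq\ (\nu-\nu_t)+(\square+\kappa)v_2\ =\ \nu\,.
\]
Subtracting from \eqref{kato}, the function $y=|w|-v$ satisfies
\[
\square y\ \leq\ \kappa\big[\min(1,v)-\min(1,|w|)\big]\,.
\]
The right-hand side is non-positive where $y>0$. Kato's inequality, justified as before, gives $\square y_+\leq0$, so $y_+$ is constant. If this constant were positive, the last display would force $|w|\geq1$ almost everywhere. Integrating \eqref{kato} would then give $\kappa\Vol M\leq C_1\EE$, which is false when $e^2\geq C\EE$ with $C$ large. Thus $|w|\leq v$.

Finally, \eqref{heat} gives
\[
\|v\|_{L^q}\ \leq\ C_1\EE\,t^{1/q}\Big(q+\frac1{\kappa t}\Big)\,,
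\]
and $\kappa t=C_1\EE$ is bounded below. This proves \eqref{estimate}. On a compact set disjoint from the base locus, the functions $\nu_s$ are bounded uniformly in $s>0$, because $\nu$ is smooth near that set. There $v=O(t+1/\kappa)=O(\ep)$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{smooth}}]
The linearization of \eqref{KW} is positive, hence invertible, at every quasimap. So $u_\ep$ is smooth on $M\times B$. In a family of maps the densities $\nu$ are locally uniformly bounded, and the previous proof gives $w=O(\ep)$.

Suppose that the derivatives of $w$ of order less than $l$ are $O(\ep)$. Let $\nabla$ be the Levi-Civita connection of a product metric on $M\times B$, and apply $\ep\nabla^l$ to \eqref{weq}. The commutator of $\nabla^l$ with $\square$ has order at most $l$, and $\mu$ is a smooth function of $(x,b,w)$ that vanishes for $w=0$. Hence
\[
\ep\,\square\nabla^lw\ +\ \frac{\partial\mu}{\partial w}\,\nabla^lw\ =\ O(\ep)+O\big(\ep|\nabla^lw|\big)\,,
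\]
with $\partial\mu/\partial w\geq c$ by Lemma \ref{aux}(a). Pairing with $\nabla^lw$ at a maximum of $|\nabla^lw|$ on $M\times\{b\}$ gives $\nabla^lw=O(\ep)$.
\end{proof}

\section{K\"ahler class and volume of the $L^2$-metric}

\subsection{General description}

\subsubsection*{Moduli space}

From now on $P$ is fixed and $\ep$ is small, and constants may depend on $P$ and on the family under consideration. Every vortex is then a quasimap, since a closed cone that omits $\tau$ also omits $\sigma$. So $\MM$ is the space of quasimaps modulo complex gauge transformations.

We use its standard structure as a complex space, of which \cite[Sections 3.2--3.3]{Bap} describes special cases. The holomorphic structures on $P$ form a complex torus. Over it lies a linear space with fibres $\oplus_jH^0(M,L_j)$, and $\MM$ is the quotient of the stable part of this space by the free action of $(\CC^*)^k$. It is compact if $X$ is, it contains $\HH$ as a Zariski open subset, and there is a universal family on $M\times\MM$. Let $\eta_1,\dots,\eta_k$ be the Chern classes of the universal bundle restricted to $\{x\}\times\MM$, and put
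\[
\Omega\ =\ \pi\,(\Vol M)\sum_a\tau_a\,\eta_a\,.
\]

A Zariski tangent vector $v$ of $\MM$ is represented by a $\bar\partial$-closed form $\alpha\in\Omega^{0,1}(M,\CC^k)$ and sections $\psi^j$ with $\bar\partial\psi^j+\ip{Q_j}\alpha\phi^j=0$. Two pairs represent the same vector if they differ by $(\bar\partial\xi,-\ip{Q_j}\xi\phi^j)$ for some $\xi:M\to\CC^k$. The $L^2$-metric is the quotient norm
\begin{equation}\label{norm}
\|v\|_\ep^2\ =\ \min_\xi\int_M\ \ep\,|\alpha+\bar\partial\xi|^2+\sum_j\big|\psi^j-\ip{Q_j}\xi\phi^j\big|^2\exp\ip{Q_j}{u_\ep}\,.
\end{equation}
It is normalized so that its K\"ahler form $\omega_\ep=\omega_\MM$ has the class computed in \cite[Section 4]{Bap}.

At a map $f\in\HH$, formula \eqref{norm} also makes sense for $\ep=0$. The minimizer $\xi$ is then determined pointwise, by the condition that $\psi'=(\psi^j-\ip{Q_j}\xi\phi^j)$ satisfy $\sum_jQ_j\ip{\psi'^j}{\phi^j}=0$ in the metrics rescaled by $\exp u_0$. In these metrics $|\psi'|=|\dot f|$, where $\dot f$ is the variation of the map. Thus $\|v\|_0^2=\int_M|\dot f|^2$ is the $L^2$-metric $\omega_\HH$.

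\subsubsection*{Compact subvarieties}

Let $Z\subset\MM$ be a compact irreducible subvariety of dimension $N\geq1$ that meets $\HH$. The main example is a component of $\MM$. Integrals over $Z$ are taken over its smooth part.

Choose a K\"ahler resolution $B\to Z$ that dominates the Nash blow-up. Then $TB\to T\MM$ factors through a holomorphic vector bundle $\TT\to B$ of rank $N$, whose fibres inject into the Zariski tangent spaces of $\MM$. If $Z$ is smooth, $\TT$ is the pullback of $TZ$. We may assume that there is a simple normal crossing divisor $\Sigma\subset B$ whose complement $B^\circ$ maps isomorphically onto an open subset of the smooth part of $Z\cap\HH$.

Local sections of $\TT$ are first-order deformations of the family over $B$, so they are represented by pairs $(\alpha,\psi)$ that depend smoothly on $b\in B$. For $\ep>0$, the minimizer in \eqref{norm} is found by inverting the linearization of \eqref{KW}. Hence $\|\cdot\|_\ep$ is a smooth hermitian metric on $\TT$.

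The family defines a meromorphic map $F:M\times B\dashrightarrow X$, holomorphic on $M\times B^\circ$. Invariant polynomials in $\phi$ are constant on $M\times B$, so $F$ takes values in a single fibre of the proper map from $X$ to the affine quotient of $\CC^n$. In particular the functions $p_j(\phi)$ are bounded.

\subsubsection*{Products of currents}

Let $\omega$ be a closed positive $(1,1)$-current with continuous local potentials. We will use the following facts from \cite{BT} and \cite[III.3]{Dem}.

\smallskip
\noindent{\bf (P1)} For a closed positive current $T$, the product $\omega^l\wedge T$ is a closed positive current in the product cohomology class, and it is weakly continuous in $T$. Its local mass is bounded in terms of that of $T$ and of the supremum norm of the potentials.

\noindent{\bf (P2)} The currents $\omega^l$ give no mass to proper analytic subsets.

\subsection{Convergence of the metrics}

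\begin{theorem}\label{metric}
The following hold as $\ep=1/e^2\to0$.
\begin{itemize}
\item[{\bf (i)}] On compact subsets of $\HH$ we have $\|v\|_\ep=(1+O(\ep))\|v\|_0$. On any complex manifold mapped holomorphically to $\HH$, we have $\omega_\ep-\omega_\HH=O(\ep)$ in $C^l_{\rm loc}$ for all $l$.
\item[{\bf (ii)}] On any complex manifold mapped holomorphically to $\MM$, the forms $\omega_\ep$ converge to a closed positive current $\omega_0$ of class $\Omega$, equal to $\omega_\HH$ over $\HH$. Suitable local potentials converge uniformly, with error $O(\ep\log(1/\ep))$.
\item[{\bf (iii)}] For every compact irreducible $Z\subset\MM$ of dimension $N$ that meets $\HH$,
\[
\Vol(Z\cap\HH,\omega_\HH)\ =\ \frac1{N!}\int_Z\Omega^N\ =\ \lim_{e^2\to\infty}\Vol(Z,\omega_\MM)\,.
\]
\end{itemize}
\end{theorem}

\noindent
Part (i) proves Conjecture 5.6 of \cite{Bap}. Part (iii) proves the volume statement of Conjecture 5.7 for every compact moduli space. We will also need to know that the limit metric does not degenerate at the boundary.

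\begin{proposition}\label{lower}
Fix a small $\ep_1>0$. There is $c>0$ such that $\|v\|_0^2\geq c\|v\|_{\ep_1}^2$ on $\TT|_{B^\circ}$. Consequently $\omega_0\geq c\,\omega_{\ep_1}$ on $B$.
\end{proposition}

\subsubsection*{Proofs}

Integrating $\square|\phi|^2$ gives, for any hermitian metrics on the bundles,
\begin{equation}\label{bochner}
\int_M|\nabla\phi|^2\ =\ \int_M\Big\langle\sum_jQ_j|\phi^j|^2,\ \Lambda\theta\Big\rangle\,.
\end{equation}
At a map $f$, use the metrics rescaled by $\exp u_0$. Then \eqref{bochner} says that $\int_M|\nabla\phi|^2=\EE$. Apply $\bar\partial$ to the condition $\sum_jQ_j\ip{\psi'^j}{\phi^j}=0$. The result is
\[
\sum_jp_j\,Q_j\,\ip{Q_j}{\alpha+\bar\partial\xi}\ =\ \sum_jQ_j\ip{\psi'^j}{\nabla\phi^j}\,.
\]
By Lemma \ref{aux}(a), the minimizer for $\ep=0$ therefore satisfies
\begin{equation}\label{alpha}
|\alpha+\bar\partial\xi|\ \leq\ C\,|\dot f|\,|\nabla\phi|\,.
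\end{equation}

The next lemma is a version of the fibre integral formula of \cite{Per, BS, Bap10}. We include a proof because we need the potential, and not just the class.

\begin{lemma}\label{potential}
Consider a holomorphic family of quasimaps over a complex manifold $B$. Fix smooth metrics on the bundles over $M\times B$, with curvature $\theta$. Then $\omega_\ep=\gamma_\ep+\frac i2\ddb K_\ep$, where
\begin{align*}
\gamma_\ep\ &=\ \frac12\int_M\ip\tau\theta\wedge\frac{\omega_M^m}{m!}\ -\ \frac\ep4\sum_a\int_M\theta^a\wedge\theta^a\wedge\frac{\omega_M^{m-1}}{(m-1)!}\,,\\
K_\ep\ &=\ \int_MW(\phi,u_\ep)+\ep\,\big\langle u_\ep,\ \Lambda\theta+\tfrac12\square u_\ep\big\rangle\,.
\end{align*}
\end{lemma}

\begin{proof}
Multiply the metrics by $\exp u$, with $u$ smooth on $M\times B$. This replaces $\theta$ by $\theta-i\ddb u$ and $u_\ep$ by $u_\ep-u$. It adds $\frac i2\ddb J$ to $\gamma_\ep$ and subtracts $J$ from $K_\ep$, where
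\[
J=\int_M-\ip\tau u+\ep\,\big\langle u,\Lambda\theta+\tfrac12\square u\big\rangle\,.
\]
So we may assume that $u_\ep=0$, and then $K_\ep=\int_M|\phi|^2$.

The vector $v=\partial/\partial b$ is represented by $\psi=\nabla_v\phi$ and by the restriction $\alpha$ of $-i\,\iota_v\theta$ to $M$. Differentiating the vortex equation along $v$ gives $\ep\,\bar\partial^*\alpha=\sum_jQ_j\ip{\psi^j}{\phi^j}$. This says that the minimum in \eqref{norm} is attained at $\xi=0$. Write $i\theta_{b\bar b}$ for the $db\wedge d\bar b$ component of $\theta$. Then
\[
\partial_b\partial_{\bar b}|\phi|^2\ =\ |\psi|^2-\sum_j\ip{Q_j}{\theta_{b\bar b}}|\phi^j|^2\ =\ |\psi|^2-\ip{\tau-\ep\Lambda\theta}{\theta_{b\bar b}}\,,
\]
and hence
\[
\|v\|_\ep^2\ =\ \partial_b\partial_{\bar b}K_\ep+\int_M\ip\tau{\theta_{b\bar b}}-\ep\int_M\big(\ip{\Lambda\theta}{\theta_{b\bar b}}-|\alpha|^2\big)\,.
\]
The last two terms are the coefficient of $\frac i2db\wedge d\bar b$ in $\gamma_\ep$.
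\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{metric}}]
The first claim in (i) follows from \eqref{norm} and the uniform bound $u_\ep-u_0=O(\ep)$. For the lower estimate, drop the first term of the integrand. For the upper one, insert the minimizer for $\ep=0$ and use \eqref{alpha}.

Put $K_0=\int_M\Psi(\phi)$, which is finite because $\Psi(\phi)$ is quasi-plurisubharmonic on $M$. Over $\HH$, Lemma \ref{aux}(c) gives $\frac12\ip\tau\theta+\frac i2\ddb\Psi(\phi)=F^*\omega_X$, where $F$ is the evaluation map. Integration over $M$ yields $\gamma_0+\frac i2\ddb K_0=\omega_\HH$. The second claim in (i) now follows from Proposition \ref{smooth} and Lemma \ref{potential}.

For (ii), observe that \eqref{KW} is the Euler--Lagrange equation of the integral defining $K_\ep$. In computing $\partial_\ep K_\ep$ we may thus keep $u_\ep$ fixed, and
\[
K_\ep-\ep\,\partial_\ep K_\ep-K_0\ =\ \int_MW(\phi,u_\ep)-W(\phi,u_0)\,.
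\]
Let $\mu$ and $w$ be as in the proof of Theorem \ref{main}. By the convexity of $W$, the right-hand side lies between $0$ and $\int_M\ip\mu w$. At a vortex, \eqref{bochner} reads $0\leq\EE-\|\mu\|^2_{L^2}/\ep$. Theorem \ref{main} gives $\|w\|_{L^2}\leq C\sqrt\ep$. Therefore
\[
0\ \leq\ K_\ep-\ep\,\partial_\ep K_\ep-K_0\ \leq\ C\ep
\]
uniformly in the family. At one fixed value of $\ep$, this shows that $K_0$ is locally bounded. For variable $\ep$, it says that the derivative of $(K_\ep-K_0)/\ep$ is at most $C/\ep$ in absolute value. Integrating, $K_\ep-K_0=O(\ep\log(1/\ep))$ locally uniformly. Since $\gamma_\ep$ is affine in $\ep$ and $[\gamma_0]=\Omega$, part (ii) holds with $\omega_0=\gamma_0+\frac i2\ddb K_0$.

In particular $\omega_0$ has continuous potentials on the resolution $B$ of $Z$. By (P1) and (P2),
\[
\int_{B^\circ}\omega_\HH^N\ =\ \int_B\omega_0^N\ =\ \int_B\gamma_0^N\ =\ \lim_{\ep\to0}\int_B\omega_\ep^N\,.\qedhere
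\]
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{lower}}]
Suppose the bound fails. Then there are vectors $v_i\in\TT$ over points of $B^\circ$, with $\|v_i\|_0\to0$, that converge to a non-zero $v\in\TT_b$. Choose representatives $(\alpha_i,\psi_i)$ converging smoothly to a representative $(\alpha,\psi)$ of $v$, and let $\xi_i$ be the minimizers for $\ep=0$.

Off the base locus of $\phi_b$, the pointwise formula for $\xi_i$ shows that $\xi_i$ converges locally uniformly to some $\xi$. Since $\|v_i\|_0\to0$, we have $\psi^j=\ip{Q_j}\xi\phi^j_b$ there. By \eqref{alpha},
\[
\|\alpha_i+\bar\partial\xi_i\|_{L^1(M)}\ \leq\ C\,\EE^{1/2}\,\|v_i\|_0\ \longrightarrow\ 0\,.
\]
Green's formula bounds the $L^1$-distance from a function to its mean by the $L^1$-norm of its $\bar\partial$. So $\xi_i\to\xi$ in $L^1(M)$, and $\bar\partial\xi=-\alpha$ on all of $M$. Then $\xi$ is smooth by elliptic regularity, and $v=0$, a contradiction.

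The current $\omega_0-c\,\omega_{\ep_1}$ is thus positive on $B^\circ$. It has continuous potentials, so it is positive on $B$.
\end{proof}

\section{Total scalar curvature}

\subsection{General results}

We keep the notation $Z$, $B$, $\TT$, $\Sigma$ of Section 3.1. As in \cite{Bap}, the scalar curvature is normalized by $s\,\vol=\Ric\wedge\,\omega^{N-1}/(N-1)!$. On $B^\circ$ consider the function $G=\omega_\HH^N/\omega_{\ep_1}^N$. Let $\lambda=-\log|s_\Sigma|^2\geq1$, where $s_\Sigma$ is a defining section of $\Sigma$, measured with a smooth metric.

\begin{lemma}\label{growth}
We have $|\log G|\leq C\lambda$. There are an analytic set $\Sigma_2\subset\Sigma$ of codimension at least two in $B$ and, for each component $D$ of $\Sigma$, a rational number $\beta_D\geq0$ such that
\[
c\,|t|^{-2\beta_D}\ \leq\ G\ \leq\ C\,|t|^{-2\beta_D}\,\big|\log|t|\big|^{C}
\]
near every point of $D\setminus\Sigma_2$. Here $t$ is a local equation of $D$. The numbers $\beta_D$ do not depend on the metrics of $M$ and $X$.
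\end{lemma}

\noindent
Fix a smooth non-increasing function $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The cut-offs $\chi_R=\chi(\lambda/R)$ have compact support in $B^\circ$ and increase to $1$.

\begin{theorem}\label{scalar}
Let $Z\subset\MM$ be a compact irreducible subvariety of dimension $N\geq1$ that meets $\HH$. Then
\begin{align}
\lim_{e^2\to\infty}\int_Zs(\omega_\MM)\,\vol\ &=\ \frac{2\pi}{(N-1)!}\int_Bc_1(\TT)\,\Omega^{N-1}\,,\label{scalM}\\
\lim_{R\to\infty}\int_{B^\circ}\chi_R\,s(\omega_\HH)\,\vol\ &=\ \frac{2\pi}{(N-1)!}\int_B\Big(c_1(\TT)-\sum_D\beta_D[D]\Big)\,\Omega^{N-1}\,.\label{scalH}
\end{align}
The second number is at most the first. They are equal if and only if $\beta_D=0$ for every $D$ not contracted by $B\to Z$. If $M$ is projective, then $s(\omega_\HH)$ is absolutely integrable on $Z\cap\HH$, and its integral is \eqref{scalH}.
\end{theorem}

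\subsubsection*{Proofs}

\begin{proof}[{\bf Proof of Lemma \ref{growth}}]
Let $F_1,\dots,F_N:M^N\times B\dashrightarrow X$ be the maps induced by $F$ on the $N$ factors. Antisymmetrizing the product of their derivatives along $B$ gives a holomorphic section $S$ of $\det\TT^*\otimes\bigotimes_iF_i^*TX$ over $M^N\times B^\circ$. Since $G$ is a Gram determinant of $L^2$-products,
\begin{equation}\label{gram}
G\ =\ \frac1{N!}\int_{M^N}|S|^2\,.
\end{equation}
By Hironaka's theorem there are a smooth modification $\rho:Y\to M^N\times B$ and a simple normal crossing divisor $\sum_lE_l$ in $Y$, containing the preimage of $\Sigma$, with the following properties. The maps $F_i$ are holomorphic on $Y$. In coordinates with $E_l=\{y_l=0\}$, the product of $\rho^*S$ and the Jacobian of $\rho$ is $\prod_ly_l^{c_l}$ times a nowhere vanishing section.

The poles of $\rho^*S$ lie over $\Sigma$. Hence $c_l\geq0$ unless $E_l$ lies over $\Sigma$, and $\log G\leq C\lambda$. Proposition \ref{lower} gives $G\geq c$.

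Let $\Sigma_2$ be the union of the singular set of $\Sigma$ and the critical values of the maps to $\Sigma$ from the strata of $\sum E_l$ that lie over it. Take coordinates $(t,b')$ at a point of $D\setminus\Sigma_2$. The fibre of $Y$ over this point is covered by finitely many polydiscs in which $t=\prod_ly_l^{a_l}$ and the $b'$ are among the remaining coordinates. On such a polydisc, integration in polar coordinates shows that the push-forward of $\prod_l|y_l|^{2c_l}$ times Lebesgue measure has density comparable, for small $t$, to $|t|^{2\delta-2}|\log|t||^{h-1}$. Here $\delta$ is the minimum of $(c_l+1)/a_l$ over the indices with $a_l>0$, and $h$ is the number of indices attaining it. By \eqref{gram}, the stated bounds hold with
\begin{equation}\label{beta}
\beta_D\ =\ 1-\min\Big\{\frac{c_l+1}{a_l}\ :\ E_l\text{ maps onto }D\Big\}\,.
\end{equation}
This number involves no metrics, and it is non-negative because $G\geq c$.
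\end{proof}

\begin{remark}
The minimum in \eqref{beta} is a log canonical threshold. Such thresholds govern fibre integrals in the canonical bundle formula in the same way; see \cite{Kim}.
\end{remark}

\begin{proof}[{\bf Proof of Theorem \ref{scalar}}]
The Ricci form of $\omega_\ep$ is the curvature of a smooth metric on $\det\TT$ over $B$, and $[\omega_\ep]\to\Omega$. This gives \eqref{scalM}.

Put $y=\log G+\sum_D\beta_D\log|s_D|^2$. On $B^\circ$ we have $\Ric(\omega_\HH)=\gamma-i\ddb y$, where $\gamma$ is a smooth closed form on $B$ of class $2\pi(c_1(\TT)-\sum\beta_D[D])$. By (P1) and (P2), the term $\gamma$ contributes the right-hand side of \eqref{scalH}. After integrating by parts, it remains to show that
\begin{equation}\label{error}
\int_By\ i\ddb\chi_R\wedge\omega_0^{N-1}\ \longrightarrow\ 0\,.
\end{equation}

Choose a smooth convex function $\zeta$ with $\zeta(s)=-s$ for $s\leq\frac12$, with $\zeta''>0$ on $[1,2]$, and constant for $s\geq3$. The functions $R\,\zeta(\lambda/R)$ are smooth on $B$ and converge to $-\lambda$ in $L^1$. The form $i\ddb\lambda$ on $B^\circ$ extends smoothly to $B$. So for a large enough K\"ahler form $\omega_B$, independent of $R$,
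\[
T_R:=\omega_B+i\ddb\big(R\,\zeta(\lambda/R)\big)\ \geq\ \tfrac12\omega_B+R^{-1}\zeta''(\lambda/R)\ i\partial\lambda\wedge\bar\partial\lambda\,.
\]
It follows that $\pm R\,i\ddb\chi_R\leq C\,T_R$. By (P1), the measures $T_R\wedge\omega_0^{N-1}$ converge weakly to the product of $\omega_0^{N-1}$ with the sum of $2\pi[\Sigma]$ and a smooth form. Call this limit $m_\infty$. Applying (P2) on $B$ and on each $D$, we get $m_\infty(\Sigma_2)=0$.

On the support of $d\chi_R$ we have $R\leq\lambda\leq2R$. By Lemma \ref{growth}, the ratio $|y|/R$ is bounded there, and it tends to zero uniformly outside any neighbourhood $O$ of $\Sigma_2$. The upper limit of the absolute value of \eqref{error} is therefore at most $C\,m_\infty(\overline O)$. Shrinking $O$ proves \eqref{scalH}.

If $D$ is contracted, then $\int_D\Omega^{N-1}=\lim\int_D\omega_\ep^{N-1}=0$. Otherwise Proposition \ref{lower} gives
\[
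\int_D\Omega^{N-1}\ \geq\ c^{N-1}\int_D\omega_{\ep_1}^{N-1}\ >\ 0\,.
\]
This proves the comparison of the two numbers. Absolute integrability is established in the next subsection.
\end{proof}

\subsection{Case of projective manifolds}

We use a theorem of Mourougane and Takayama \cite{MT}, which extends one of Berndtsson \cite{Ber}: for a proper K\"ahler submersion and a Nakano semipositive hermitian bundle $\mathcal W$ on its total space, the direct image of $\mathcal W$ tensored with the relative canonical bundle is locally free, and it is Nakano semipositive in the $L^2$-metric. The extension across $\Sigma$ below follows the method of \cite{BP}.

\begin{lemma}\label{ricci}
If $M$ is projective, there is a smooth form $\Theta\geq0$ on $B^\circ$ such that $\Ric(\omega_\HH)\leq\Theta$ and $\int_{B^\circ}\Theta\wedge\omega_\HH^{N-1}<\infty$.
\end{lemma}

\begin{proof}
Let $\bar X$ be a smooth projective compactification of $X$, with a hermitian metric that agrees with $\omega_X$ on a compact set containing the image of $F$. Choose $l$ such that $E=T\bar X\otimes\OO(l)$ is Nakano positive. Choose a very ample $L\to M$, with a Fubini--Study metric, such that $L\otimes K_M^{-1}$ has positive curvature. Apply the theorem to $\mathcal W=F^*E\otimes L\otimes K_M^{-1}$ on $M\times B^\circ$. We obtain a Nakano semipositive bundle $\mathcal V\to B^\circ$, whose fibres are $H^0(M,f^*E\otimes L)$ by Nakano's vanishing theorem.

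There are sections $s_i$ of $\OO(l)$ and $s'_j$ of $L$ with $\sum|s_i|^2=\sum|s'_j|^2=1$. The map $\dot f\mapsto(\dot f\otimes f^*s_i\otimes s'_j)_{i,j}$ embeds $TB^\circ$ holomorphically and isometrically in a direct sum $\mathcal V^{\oplus h}$. Curvature decreases on holomorphic subbundles, and $\mathcal V$ is semipositive. Hence $\Ric(\omega_\HH)\leq\Theta$, where $\Theta\geq0$ is $h$ times the curvature form of $\det\mathcal V$.

It remains to bound $\Theta$ on a small ball $O\subset B$. The bundle $F^*\OO(1)$ extends to a line bundle $\mathcal L$ on $M\times B$, in such a way that the homogeneous coordinates extend to holomorphic sections. The pulled back Fubini--Study metric thus dominates a smooth metric on $\mathcal L$. Embed $E$ in a sum of copies of $\OO(l')$, with $l'>0$. An element of $\mathcal V_b$ of unit norm then gives a tuple of holomorphic sections of $\mathcal L^{l'}\otimes L$ on $M\times\{b\}$. Its $L^2$-norm in the smooth metric is bounded independently of $b$.

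Trivialize $\mathcal L^{l'}\otimes L$ over the product of a ball in $M$ with $O$. By the mean value inequality, evaluation of the tuple at fixed points of that ball defines bounded holomorphic sections of $\mathcal V^*$ on $O\cap B^\circ$. These span every fibre. A suitable wedge product of them is a bounded holomorphic section $\varphi\not\equiv0$ of $\det\mathcal V^*$. On $O\cap B^\circ$ we have $h\,i\ddb\log|\varphi|^2\geq\Theta$. So $\log|\varphi|^2$ is plurisubharmonic and bounded above, and it extends to $O$. By (P1), the measure $i\ddb\log|\varphi|^2\wedge\omega_0^{N-1}$ is locally finite on $O$. Covering $B$ by finitely many smaller balls proves the lemma.
\end{proof}

\noindent
The form $(\Theta-\Ric(\omega_\HH))\wedge\omega_\HH^{N-1}$ is non-negative. Its integrals against $\chi_R$ are bounded, by Lemma \ref{ricci} and \eqref{scalH}, so it is integrable by monotone convergence. This completes the proof of Theorem \ref{scalar}.

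\subsection{Case of smooth moduli spaces}

Suppose now that $Z=\MM$ is a compact connected manifold and that $\HH\neq\emptyset$. Only the prime divisors $D\subset\MM\setminus\HH$ contribute to the correction in \eqref{scalH}. Take coordinates $(t,b')$ on a small polydisc centred at a general point $b$ of $D=\{t=0\}$. Let $a(r,x,b')$ be the area in $X$, counted with multiplicity, of the disc $t\mapsto F(x,t,b')$, $|t|<r$. Put
\[
\A(r)\ =\ \int_{b'}\int_Ma(r,x,b')\ =\ \int_{b'}\int_{|t|<r}\|\partial_t\|_0^2\,.
\]
The next lemma identifies $2\pi(1-\beta_D)$ as a cone angle along $D$, in the sense of area growth.

\begin{lemma}\label{area}
We have $\beta_D<1$, and $\A(r)=r^{2-2\beta_D+o(1)}$ as $r\to0$.
\end{lemma}

\begin{proof}
The volume is finite, so $\beta_D<1$ by Lemma \ref{growth}. Proposition \ref{lower} gives $\|\partial_t\|_0^2\leq CG$, and the upper bound follows. Conversely $G\leq C\|\partial_t\|_0^2\,G'$, where $G'$ is the volume density of $\omega_\HH$ on the slices $t={\rm const}$. These slices have bounded volume by (P1). The Cauchy--Schwarz inequality then gives
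\[
c\,r^{2-\beta_D}\ \leq\ \int_{b'}\int_{|t|<r}\sqrt G\ \leq\ C\,r\sqrt{\A(r)}\,.\qedhere
\]
\end{proof}

In the next two proofs we discard the indices $j$ for which $\phi^j$ vanishes identically on $M\times\MM$.

\begin{lemma}\label{criterion}
Let $O\subset M$ be a neighbourhood of the base locus of $\phi_b$. Then $\beta_D=0$ in each of the following cases.
\begin{itemize}
\item[{\bf (a)}] Every $\phi^j_b$ is transverse to the zero section on $O$.
\item[{\bf (b)}] Condition (H2) holds. Near $b$, one section has the form $\phi^l=t\tilde\phi$, while $\tilde\phi$, the bundles and the other sections do not depend on $t$. The divisor of $\prod_{j\neq l}\phi^j_b$ is reduced on $O$, and its parts $\{\phi^j_b=0\}$ are smooth and cross normally.
\end{itemize}
\end{lemma}

\begin{proof}
Away from the base locus we have $a\leq Cr^2$. By Lemma \ref{area}, it suffices to show that the integral of $a$ near the base locus is $O(r^{2\delta})$ for every $0<\delta<1$. We work in local holomorphic trivializations.

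In case (a), put $\rho=\min_j|\phi^j(x,0,b')|$. If $r\leq c\rho$, then
\[
|\partial_tF|^2\ \leq\ \sum_jp_j\,|\partial_t\phi^j/\phi^j|^2\ \leq\ C/\rho^2
\]
on the disc, and so $a\leq Cr^2/\rho^2$. For any small $r$, apply Jensen's formula to the subharmonic function $\Psi(\phi(x,\cdot\,,b'))$ on a disc of fixed radius. With Lemma \ref{aux}(b), this gives $a\leq C(1+|\log\rho|)$. Hence $a\leq C(r/\rho)^{2\delta}(1+|\log\rho|)$. By transversality, $\rho^{-2\delta}(1+|\log\rho|)$ is integrable.

In case (b), put $\rho=\prod_{j\neq l}|\phi^j|$. Where $\rho\neq0$, the point $\phi(x,0,b')$ is stable and has $p_l=0$. Lemma \ref{aux}(c) and Stokes' theorem give $a=\pi p_l$, with $p_l$ evaluated at $|t|=r$. Let $c_0$ be the constant of Lemma \ref{aux}(a). If $p_l<c_0$, that lemma provides a vertex whose support $I$ omits $l$ and satisfies $p_i\geq c_0$ for $i\in I$. By (H2) and Cramer's rule, $Q_l=\sum_{i\in I}n_iQ_i$ with $n_i\in\{0,\pm1\}$. Therefore
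\[
p_l\ =\ |\phi^l|^2\prod_{i\in I}\big(p_i/|\phi^i|^2\big)^{n_i}\ \leq\ Cr^2/\rho^2\,.
\]
If $p_l\geq c_0$, apply this at a smaller radius where $p_l=c_0/2$, to obtain $r/\rho\geq c$. Since $p_l$ is bounded, in both cases $a\leq C\min(1,r^2/\rho^2)\leq C(r/\rho)^{2\delta}$. The normal crossing assumption makes $\rho^{-2\delta}$ integrable.
\end{proof}

\begin{proposition}\label{free}
Assume (H2), and let $\MM$ be compact with $\HH\neq\emptyset$. Suppose that each $\dim H^0(M,L_j)$ is independent of the holomorphic structure on $P$, and that $L_j$ is base point free whenever this dimension is positive. Then \eqref{scalM} and \eqref{scalH} agree for $Z=\MM$.
\end{proposition}

\begin{proof}
The spaces $H^0(M,L_j)$ form vector bundles $V_j$ over the torus of holomorphic structures, so $\MM$ is smooth and connected. For a set $J$ of indices, consider the pairs $(x,\phi)\in M\times\oplus_jV_j$ with $\phi^j(x)=0$ for all $j\in J$. They form a vector bundle over the product of $M$ with that torus, hence an irreducible variety. The set $\MM\setminus\HH$ is a finite union of images of the stable parts of such varieties. So each divisor $D$ is the image associated to a single $J$.

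If $V_l$ has rank one for some $l\in J$, then $L_l$ is trivial and $D=\{\phi^l=0\}$. By Bertini's theorem we are in case (b) of Lemma \ref{criterion}. Otherwise every section of every $L_j$ with $j\in J$ has a zero. The preimage of $D$ in $\oplus_jV_j$ then dominates each $V_j$, and by Bertini's theorem we are in case (a).
\end{proof}

\noindent
The hypothesis on the bundles holds when $X=\CP^{n-1}$ and $b_1(M)=0$, because $\HH\neq\emptyset$. It also holds when $M=\CP^m$. In particular, let $\HH_d$ be the space of maps $\CP^m\to\CP^{n-1}$ of degree $d>0$, with $n>m$, and put $N=n\binom{m+d}{m}-1$. For every K\"ahler metric on $M=\CP^m$,
\[
\Vol\HH_d=\frac{(\pi\tau\Vol M)^N}{N!}\,,\qquad\int_{\HH_d}s(\omega_\HH)\,\vol=\frac{2\pi(N+1)\,(\pi\tau\Vol M)^{N-1}}{(N-1)!}\,.
\]
These are the two formulae proposed in \cite[Section 5.3]{Bap}.

\subsection{Counterexamples}

In the examples below, $M$ is projective, $\MM$ is a compact manifold and $\HH$ is dense. In each case the total scalar curvature of $\HH$ is strictly smaller than the conjectured value, for every K\"ahler metric on $M$. The first two satisfy (H1) and (H2), and so they disprove the second statement of \cite[Conjecture 5.7]{Bap}.

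\medskip\noindent
{\bf (1)} Take $Q_1=Q_2=(1,0)$, $Q_3=(0,1)$, $Q_4=(1,1)$ and $\tau=(2,1)$. Then $X$ is the Hirzebruch surface $F_1$, with negative section $E=\{z_3=0\}$. Blow up a point of $E$, and then repeatedly blow up the point where the strict transform of $E$ meets the latest exceptional curve. Let $\varpi:M\to X$ be the result of $\ell\geq2$ blow-ups. The divisor $\varpi^*E$ has normal crossing support and largest multiplicity $\ell$.

Consider the maps in the topological class of $\varpi$. All sections of the $L_j$ are pulled back from $X$. So $\phi^1$ and $\phi^2$ are linear forms in $(z_1,z_2)$, and
\[
\phi^3=t'z_3\,,\qquad\phi^4=t\,z_4+z_3(t_1z_1+t_2z_2)\,.
\]
The moduli space is a $\CP^3$-bundle over $\CP^3$, and $N=6$. The complement of $\HH$ consists of the three divisors $\{\det(\phi^1,\phi^2)=0\}$, $\{t'=0\}$ and $\{t=0\}$.

At a general point of the first, the base locus is a general fibre of the ruling, and Lemma \ref{criterion}(a) gives $\beta=0$. At a general point of the second, it is a smooth curve disjoint from $\varpi^{-1}(E)$, and Lemma \ref{criterion}(b) gives $\beta=0$. Near a general point of the third, normalize $|z_1|^2+|z_2|^2=|z_3|^2+|z_4|^2=1$. The curve $t\mapsto F(x,t,b')$ runs through a fibre of the ruling, with affine coordinate $\phi^4/\phi^3$. So $a$ is comparable to $\min(1,r^2|z_4/z_3|^2)$. Since
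\[
\Vol\{x\in M:\ |z_3(\varpi(x))|<r\}\ =\ r^{2/\ell+o(1)}\,,
\]
we get $\A(r)=r^{2/\ell+o(1)}$, and Lemma \ref{area} gives $\beta=1-1/\ell$.

Write $h_1=\eta_1$ and $h_2=\eta_1+\eta_2$. In the toric manifold $\MM$ we have $h_1^4=0$, $(h_2-h_1)h_2^3=0$ and $\int h_1^3h_2^3=1$. Moreover
\[
c_1(\MM)=3h_1+4h_2\,,\qquad[\{t=0\}]=h_2\,,\qquad\Omega=\pi(\Vol M)(h_1+h_2)\,.
\]
The relations give $\int(h_1+h_2)^6=42$ and $\int h_2(h_1+h_2)^5=26$. By Theorem \ref{scalar},
\begin{align*}
\int_\HH s(\omega_\HH)\,\vol\ &=\ \frac{2\pi(\pi\Vol M)^5}{5!}\,\Big(126+\frac{26}\ell\Big)\,,\\
\lim_{e^2\to\infty}\int_\MM s(\omega_\MM)\,\vol\ &=\ \frac{2\pi(\pi\Vol M)^5}{5!}\cdot152\,.
\end{align*}
For $\ell=2$ the ratio is $139/152$.

\medskip\noindent
{\bf (2)} The conjecture also fails for $X=\CP^2$. Let $C$ be an elliptic curve with distinct points $x_1,x_2,x_3$. Let $Y\to C$ be the projective bundle of quotients of $\oplus_i\OO(x_i)$, with homogeneous fibre coordinates $y_1,y_2,y_3$. For $a\in C$, let $L_a$ be $\OO_Y(1)$ twisted by the degree zero bundle corresponding to $a$. Its sections have a basis $\zeta_i=\vartheta_iy_i$, where $\vartheta_i$ has a simple zero at $x_i+a$. So $L_a$ has three base points. The $i$-th one lies over $x_i+a$, on the section $\Gamma_i$ where only $y_i$ is non-zero.

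Choose a smooth ample surface $M'\subset Y$, transverse to the $\Gamma_i$, such that $M'-L_a$ is ample. By the Lefschetz theorem ${\rm Pic}^0M'=C$, and by Kodaira vanishing $H^0(M',L_a)=H^0(Y,L_a)$. Pick $q\in M'\cap\Gamma_1$, which is a base point of some $L_{a_0}$. Define $M$ by blowing up $q$, then a point of the exceptional curve, and then the intersection of the two exceptional curves. The coordinates $y=(y_2/y_1,y_3/y_1)$ of $M'$ at $q$ vanish to order two on the last curve. Hence the region $|y|<r$ has volume at least $cr$ in $M$.

The moduli space of triples of sections of the $L_a$ is a $\CP^8$-bundle over $C$. For all but finitely many $a$, every basis of sections defines a map $M\to\CP^2$, so $\HH$ is dense. Let $D$ be the fibre over $a_0$, and put $t=a-a_0$. Near $q$, up to a unit in each entry,
\[
(\zeta_1,\zeta_2,\zeta_3)=\big(t-g(y),\ y\big)\,,\qquad g(0)=0\,.
\]
If $0<|y|<cr$ with $c$ small, the image of the disc $|t|<r$ meets the line $\zeta_1=0$, while its boundary stays close to $[1:0:0]$. By Lelong's inequality its area is bounded below, and the same holds for any basis of sections in a compact set of bases. Thus $\A(r)\geq c'r$, and $\beta_D\geq\frac12$.

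\medskip\noindent
{\bf (3)} Condition (H2) cannot be dropped from Proposition \ref{free}, even for $M=\CP^1$. Let $X$ be the smooth toric surface with rays
\[
(1,0),\quad(2,1),\quad(3,2),\quad(1,1),\quad(0,1),\quad(-1,-1)\,.
\]
It is a blow-up of $\CP^2$, and we take the class of a general line. The section attached to the ray $(1,1)$ is a constant $t$; let $D=\{t=0\}$. Near a general point of $D$, the maps are $(w_1,w_2)=(tg_1,tg_2)$ in torus coordinates, where $g_1,g_2$ are rational functions of degree one with a common pole and distinct zeros. In the affine chart of the cone spanned by $(1,1)$ and $(3,2)$, they read
\[
\big(w_2^3/w_1^2,\ w_1/w_2\big)\ =\ \big(t\,g_2^3/g_1^2,\ g_1/g_2\big)\,.
\]
So $a(r,x,b')$ is bounded below whenever $0<|g_1(x)|^2<r$. This gives $\A(r)\geq cr$, and again $\beta_D\geq\frac12$.

\appendix
\section{Auxiliary lemma}

The description of $\Psi$ as a K\"ahler potential in part (c) is classical; see for instance \cite{BG}.

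\begin{lemma}\label{aux}
There are positive constants $c_0$, $c$ and $C$, depending only on the weights and $\tau$, such that the following hold.
\begin{itemize}
\item[{\bf (a)}] The weights in the support of a vertex of $\Pi$ form a basis of $\RR^k$. Every $p\in\Pi$ satisfies $p_i\geq c_0$ for all $i$ in the support of some vertex. Moreover $H:=\sum_jp_jQ_jQ_j^T\geq c$, and for all $w\in\RR^k$
\[
\sum_jp_j\,\ip{Q_j}w\big(\exp\ip{Q_j}w-1\big)\ \geq\ c\,|w|\min(1,|w|)\,.
\]
\item[{\bf (b)}] The functions $U$ and $\Psi$ are well defined and smooth on the stable set. For every vertex $q$ of $\Pi$ we have $\Psi(z)\geq\sum_iq_i\log|z_i|^2-C$.
\item[{\bf (c)}] We have $\partial\Psi/\partial\log|z_j|^2=p_j$, and $\frac i2\ddb\Psi$ is the pullback of $\omega_X$. The functions $\Psi$ and $C\Psi\pm U^a$ extend to plurisubharmonic functions on $\CC^n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The weights in the support of a vertex are linearly independent, and they span $\RR^k$ because the action is free. Any $p\in\Pi$ is a convex combination of the finitely many vertices plus a vector with non-negative entries. So $p$ dominates a fixed positive multiple of some vertex. In its support there is an index with $|\ip{Q_i}w|\geq c|w|$. Both inequalities follow, the second because $s(\exp s-1)\geq\frac12\min(|s|,s^2)$ for all real $s$.

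(b) For a vertex $q$ with support $I$,
\[
W(z,u)\ \geq\ \sum_{i\in I}\big(|z_i|^2\exp\ip{Q_i}u-q_i\ip{Q_i}u\big)\,.
\]
If $z_i\neq0$ for all $i\in I$, the right-hand side is proper in $u$, and the Hessian of $W(z,\cdot)$ is positive definite. This gives the existence, uniqueness and smoothness of $U$. Minimizing each term gives the lower bound.

(c) On $(\CC^*)^n$, regard $U$ and $\Psi$ as functions of $s_j=\log|z_j|^2$. Differentiate along a line with velocity $\dot s$, and put $y_j=\dot s_j+\ip{Q_j}{\dot U}$, so that $\dot p_j=p_jy_j$. The identity $\sum_jp_jQ_j=\tau$ gives $\sum_jp_jy_jQ_j=0$, and then
\begin{align*}
\dot\Psi&=\sum_jp_j\dot s_j\,,&H\dot U&=-\sum_jp_j\dot s_j\,Q_j\,,\\
\ddot\Psi&=\sum_jp_jy_j^2\,,&H\ddot U&=-\sum_jp_jy_j^2\,Q_j\,.
\end{align*}
Thus $\ddot\Psi=\min_\xi\sum_jp_j(\dot s_j+\ip{Q_j}\xi)^2$, which identifies the complex Hessian of $\Psi$ with the quotient metric. Since $H\geq c$, we also have
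\[
|\partial U/\partial s_j|\leq C\,\partial\Psi/\partial s_j\,,\qquad|\ddot U|\leq C\,\ddot\Psi\,.
\]
So $\Psi$ and $C\Psi\pm U^a$ are convex in $s$ and non-decreasing in each $s_j$. They are therefore plurisubharmonic on $(\CC^*)^n$ and bounded above on its bounded subsets, and they extend across the coordinate hyperplanes.
\end{proof}

\end{document}
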